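\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,cite}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ob}{ob}
\newcommand{\C}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\newcommand{\fm}{\mathfrak m}
\newcommand{\db}{\bar\partial}
\newcommand{\dd}{\mathrm d}
\newcommand{\hook}{\mathbin{\lrcorner}}

\begin{document}
\title{Volume Forms and Deformations of\\ Compact Calabi--Yau Conifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X$ be a compact Calabi--Yau conifold. We give a short proof of Imagi's theorem that the obstruction to deforming $X$ concentrates upon its singularities. The proof needs no topological hypothesis and applies to all isolated singularities of depth at least three. We show also that the hypothesis of Imagi's theorem on locally trivial deformations forces the singularities to be rigid, so that the same argument proves that theorem too.
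\end{abstract}

\section{Introduction}
The purpose of this paper is to simplify the proofs of the main results of Imagi \cite{Im}, which extend the Bogomolov--Tian--Todorov theorem \cite{Bog,Tian,Tod} to the following singular spaces.

\begin{dfn}\label{dfn: conifold}
A connected compact normal K\"ahler space $X$ of dimension $n$ is called a {\it compact Calabi--Yau $n$-conifold} if $\omega_X\cong\cO_X$ and $X$ has finitely many singular points, each of them rational and quasi-homogeneous.
\end{dfn}

Throughout, $Z$ is the singular set of $X$ and $M:=X\setminus Z$ its regular locus. The singular points may have obstructed deformations of their own, and the question is whether $X$ has any further obstruction. For threefolds the answer is no, by Namikawa \cite{Nam94} and Gross \cite[Theorem 2.2]{Gross}. Imagi \cite[Theorem 1.2]{Im} proves the same for every $n,$ provided that the link of each singular point has $b_{n-2}=0$ or $b_{n-1}=0.$ We prove his theorem without this proviso; the conclusion is made precise in Definition \ref{dfn: concentrate}.

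\begin{thm}\label{main1}
For every compact Calabi--Yau $n$-conifold $X,$ the obstruction to deforming $X$ concentrates upon its singularities.
\end{thm}

The next result contains \cite[Theorem 1.3]{Im}, which asserts under the same hypothesis that the locally trivial deformations are unobstructed.

\begin{thm}\label{main2}
Suppose that $X$ is a compact Calabi--Yau $n$-conifold, that $n\ge3$ and that $H^2_Z(X,\Omega^{n-2}_X)=0.$ Then the singularities of $X$ are rigid. All infinitesimal deformations of $X$ are locally trivial, and they are unobstructed.
\end{thm}

The proofs in \cite{Im} rest on harmonic analysis for conical K\"ahler metrics. The simplest proof of the first theorem known to us is Friedman's \cite{Fr}. It already removes the Betti number condition, and it applies for $n\ge3$ to isolated Gorenstein Du Bois singularities when $H^1(X,\cO_X)=0.$ Like that of \cite{Im}, it follows the plan of \cite{Nam94,Gross}. The generalized $T^1$ lifting theorem of Gross, the triviality of the relative dualizing sheaf and relative Serre duality reduce the problem to lifting the classes of $H^{n-2}(X,\Omega^1_X),$ modulo local cohomology, to infinitesimal deformations of $X.$ Friedman lifts them by comparing truncated de Rham complexes on $X,$ on its deformations and on a resolution. For singular conifolds the condition $H^1(X,\cO_X)=0$ is a further step, deduced in \cite{Im} from the decomposition theorem of \cite{BGL}.

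We use none of these steps. We prove directly the following statement, which has no rational, Du Bois or quasi-homogeneous hypothesis and no condition on $H^1(X,\cO_X).$

\begin{thm}\label{thm: lift}
Let $X$ be a connected compact normal K\"ahler space of dimension $n$ whose singular set $Z$ is finite and consists of points of depth $\ge3.$ Suppose that $M$ carries a nowhere-vanishing holomorphic $n$-form $\Omega.$ Let $A\to B$ be a small extension of Artin local $\C$-algebras and $X_B$ a deformation of $X$ over $B.$ If the germs of $X_B$ at the points of $Z$ lift to $A,$ then $X_B$ lifts to $A.$
\end{thm}

The whole argument takes place on the manifold $M$ and runs as follows.
\begin{equation}\label{plan}\parbox{10cm}{
Regard the volume form of the deformation over $B$ as a closed $B$-valued $n$-form on $M.$ Lift it to a decomposable $A$-valued form and apply $\dd.$ The result is an exact form whose $(n-1,2)$ part is the obstruction. If the germs lift, this form can be given compact support. Deligne's degeneration theorem then shows that its $(n-1,2)$ part is $\db$ exact.
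}\end{equation}
The volume form over $B$ is itself produced by the same argument. The only Hodge theory involved is Deligne's theorem, whose Serre dual is the starting point of \cite{Fr}.

Several ideas in \eqref{plan} are borrowed. For compact manifolds, deforming a closed decomposable form so that the obstruction becomes exact is the method of Goto \cite{Goto}; see also \cite{Cl,IM} for closely related arguments. Compact supports are used in both \cite{Im} and \cite{Fr}, and logarithmic forms on a resolution in \cite{Fr}. The passage from $X$ to $M$ by means of depth goes back to Schlessinger \cite{Sch71}, and is used by Namikawa \cite{Nam01} for symplectic varieties. What we add is that these combine into a direct proof. The rigidity in Theorem \ref{main2} is observed in \cite[\S15]{Im} for cones on toric Fano manifolds; we have not found the general statement in the literature.

In \S\ref{sect: deform} we recall obstruction theory and reduce the lifting problem to $M.$ In \S\ref{sect: log} we draw from Deligne's theorem the one consequence we need, and in \S\ref{sect: vol} we compute the differential of a deformed volume form. Theorems \ref{thm: lift} and \ref{main1} are proved in \S\ref{sect: proof1}. Theorem \ref{main2} is proved in \S\ref{sect: proof2}, by two applications of Stokes' theorem on the link. In \S\ref{sect: remarks} we comment on Theorem \ref{thm: lift}.

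\section{Deformation Functors}\label{sect: deform}
We first fix the notation for obstruction classes.

\begin{dfn}\label{dfn: ob}
A {\it small extension} is a surjection $A\to B$ of Artin local $\C$-algebras whose kernel $I$ satisfies $\fm_AI=0.$ For a reduced complex space or germ $Y$ with cotangent complex $L_Y$ put $T^i(Y):=\Ext^i(L_Y,\cO_Y).$ If $Y$ is a manifold then $T^i(Y)=H^i(Y,\Theta_Y).$ A deformation $Y_B$ of $Y$ over $B$ has an {\it obstruction class} $\ob(Y_B,A)\in T^2(Y)\otimes I$ with the following standard properties \cite{Ill,Pal}.
\begin{itemize}
\item[\bf(i)] It vanishes if and only if $Y_B$ lifts to $A.$ In that case $T^1(Y)\otimes I$ acts transitively on the isomorphism classes of lifts.
\item[\bf(ii)] It commutes with restriction to open subsets and to germs.
\item[\bf(iii)] If $A'\to B'$ is a small extension with kernel $I',$ and $A\to A'$ is a homomorphism taking $I$ into $I',$ then the obstruction class of $Y_B\otimes_BB'$ is the image of $\ob(Y_B,A)$ in $T^2(Y)\otimes I'.$
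\end{itemize}
\end{dfn}

\begin{dfn}\label{dfn: concentrate}
Let $X$ be a compact reduced complex space with finite singular set $Z.$ Call $o\in T^2(X)$ an {\it obstruction} if $o\otimes\epsilon=\ob(X_B,A)$ for some small extension $A\to B$ with one-dimensional kernel $\C\epsilon$ and some deformation $X_B$ of $X.$ The obstruction to deforming $X$ {\it concentrates upon its singularities} if the localization map
\[\beta:T^2(X)\to\bigoplus_{x\in Z}T^2(X,x)\]
is injective on the set of obstructions.
\end{dfn}

The definition in \cite[\S8]{Im} asks for injectivity only on the obstructions that come from $\C[t]/(t^{k+2})\to\C[t]/(t^{k+1}),$ for each $k,$ and so is implied by ours. The following lemma, in the spirit of \cite{FM}, turns injectivity into a lifting property.

\begin{lem}\label{lem: difference}
The difference of two obstructions is an obstruction.
\end{lem}
\begin{proof}
For $i=1,2$ let $o_i\otimes\epsilon_i=\ob(X_{B_i},A_i).$ Put $A:=A_1\times_\C A_2$ and $B:=B_1\times_\C B_2,$ so that $A\to B$ is a small extension with kernel $\C\epsilon_1\oplus\C\epsilon_2.$ The sheaf $\cO_{X_{B_1}}\times_{\cO_X}\cO_{X_{B_2}}$ defines a deformation $X_B$ which induces $X_{B_1}$ and $X_{B_2}$; this is the condition (H1) of \cite{Sch68}. Applying (iii) to the two projections gives $\ob(X_B,A)=o_1\otimes\epsilon_1+o_2\otimes\epsilon_2.$ Applying (iii) to $A\to A/(\epsilon_1+\epsilon_2)$ then gives the obstruction class $(o_1-o_2)\otimes\epsilon_1.$
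\end{proof}

Recall from \cite[Chapters I and II]{BS} that a point $x$ has depth $\ge3$ if and only if $H^i_x(X,\cO_X)=0$ for $i\le2.$ Also, if $U$ is a Stein neighbourhood of $x$ and $\mathcal F$ a coherent sheaf, the local cohomology sequence gives
\begin{equation}\label{Stein}
H^1(U\setminus\{x\},\mathcal F)\cong H^2_x(X,\mathcal F).
\end{equation}
The next lemma is essentially due to Schlessinger \cite{Sch71}.

\begin{lem}\label{lem: depth}
Let $U$ be a reduced complex space whose singular set $Z$ is finite and consists of points of depth $\ge3.$ Then for $i\le2$ the restriction map $T^i(U)\to T^i(U\setminus Z)$ is injective.
\end{lem}
\begin{proof}
Its kernel is the image of $\Ext^i(L_U,R\underline\Gamma_Z\cO_U).$ This group is zero for $i\le2,$ because $L_U$ has cohomology only in degrees $\le0$ and $R\underline\Gamma_Z\cO_U$ only in degrees $\ge3.$
\end{proof}

\section{Logarithmic Forms}\label{sect: log}
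For a complex manifold $Y$ we write $\Lambda^{p,q}(Y)$ for the space of $C^\infty$ forms of type $(p,q),$ and put $F^p\Lambda^k(Y):=\bigoplus_{r\ge p}\Lambda^{r,k-r}(Y).$ We quote Deligne's theorem in its Dolbeault form.

\begin{thm}[Deligne]\label{thm: Deligne}
Let $Y$ be a compact K\"ahler manifold and $E\subset Y$ a simple normal crossing divisor. Let $K^{p,q}\subseteq\Lambda^{p,q}(Y\setminus E)$ be the space of $C^\infty$ $(0,q)$ forms on $Y$ with values in $\Omega^p_Y(\log E).$ Then the total complex $(K,\dd)$ maps quasi-isomorphically to the de Rham complex of $Y\setminus E,$ and the spectral sequence of its filtration $F$ degenerates at $E_1.$ The latter means that $F^pK\cap\dd K=\dd(F^pK)$ for every $p.$ \qed
\end{thm}

This is \cite[(1.3.2), (3.1.8) and (3.2.13)]{Del}. The degeneration is stated there for algebraic varieties; a proof for compact K\"ahler manifolds is in \cite{LRW}. We use the theorem only through the following lemma.

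\begin{lem}\label{lem: key}
Let $X$ be as in Theorem \ref{thm: lift} and let $\sigma=\sigma^{n,1}+\sigma^{n-1,2}$ be a $\dd$ exact form on $M.$
\begin{itemize}
\item[\bf(a)] If $\sigma^{n-1,2}=0$ then $\sigma=\dd\eta$ for some $\eta\in\Lambda^{n,0}(M).$
\item[\bf(b)] If $\sigma^{n-1,2}$ is $\db$ exact on $U\setminus Z$ for some neighbourhood $U$ of $Z,$ then it is $\db$ exact on $M.$
\end{itemize}
\end{lem}
\begin{proof}
Put $p:=n$ in case (a) and $p:=n-1$ in case (b). It is enough to show that $\sigma\in\dd(F^p\Lambda^n(M)).$

Take a small Stein neighbourhood $U$ of $Z$ and write $\sigma^{n-1,2}=\db\tau$ with $\tau\in\Lambda^{n-1,1}(U\setminus Z),$ choosing $\tau=0$ in case (a). Then $\sigma-\dd\tau$ is a closed $(n,1)$ form on $U\setminus Z.$ By \eqref{Stein} and the depth hypothesis,
\[H^1(U\setminus Z,\Omega^n)\cong H^1(U\setminus Z,\cO)=0.\]
So $\sigma-\dd\tau=\db w=\dd w$ for some $w\in\Lambda^{n,0}(U\setminus Z).$ Let $\chi$ be a cut-off function supported in $U$ and equal to $1$ near $Z.$ Then $\chi(\tau+w)\in F^p\Lambda^n(M),$ and subtracting its differential from $\sigma$ we may suppose that $\sigma$ has compact support in $M.$

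By resolution of singularities \cite{BM} there is a projective morphism $Y\to X$ from a manifold $Y$ which is an isomorphism over $M$ and for which $E:=Y\setminus M$ is a simple normal crossing divisor. Being projective over a compact K\"ahler space, $Y$ is K\"ahler \cite{Var}. Extended by zero, $\sigma$ is a closed element of $F^pK.$ It is exact on $M,$ so by Theorem \ref{thm: Deligne} it lies in $F^pK\cap\dd K=\dd(F^pK).$ Restricting to $M$ completes the proof.
\end{proof}

\section{Volume Forms}\label{sect: vol}
In this section $M$ is any complex $n$-manifold with a nowhere-vanishing holomorphic $n$-form $\Omega.$ We recall the Kodaira--Spencer description of its infinitesimal deformations, for which compactness is irrelevant; see \cite[Chapter 8]{Man}.

\begin{dfn}\label{dfn: KS}
Let $A$ be an Artin local $\C$-algebra and $\phi\in\Lambda^{0,1}(M,\Theta)\otimes\fm_A.$ Put $\kappa(\phi):=\db\phi-\frac12[\phi,\phi].$ In local coordinates $z^1,\dots,z^n,$ with $\partial_j:=\partial/\partial z^j,$ we write $\phi=\sum_j\phi^j\otimes\partial_j$ and $\kappa(\phi)=\sum_j\kappa^j\otimes\partial_j,$ so that
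\[\kappa^j=\db\phi^j-\sum_k\phi^k\wedge\partial_k\phi^j.\]
We call $\phi$ {\it integrable} if $\kappa(\phi)=0.$
\end{dfn}

Every deformation $M_B$ of $M$ over $B$ is defined by some integrable $\phi_B.$ Let $A\to B$ be a small extension with kernel $I,$ and $\phi$ any lift of $\phi_B$ to $A.$ Then $\kappa(\phi)\in\Lambda^{0,2}(M,\Theta)\otimes I,$ and for every open set $W\subseteq M$
\begin{equation}\label{KS}
\text{$M_B|_W$ lifts to $A$ if and only if $\kappa(\phi)|_W$ is $\db$ exact.}
\end{equation}

\begin{dfn}\label{dfn: vol}
Denote by $e^\phi$ the automorphism of the algebra of $A$-valued forms on $M$ which fixes functions and $(0,1)$ forms and sends a $(1,0)$ form $\alpha$ to $\alpha+\alpha(\phi).$ Thus $e^\phi\dd z^j=\dd z^j+\phi^j.$ A {\it volume form for $\phi$} is an element $u\in\Lambda^{n,0}(M)\otimes A$ with $u\equiv\Omega$ modulo $\fm_A$ and $\dd(e^\phi u)=0.$
\end{dfn}

The following identity is well known; see for instance \cite{Cl,LRY}. We include the computation. We write $\kappa(\phi)\hook u:=\sum_j\kappa^j\wedge(\partial_j\hook u).$

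\begin{lem}\label{lem: identity}
For $u\in\Lambda^{n,0}(M)\otimes A$ the form $e^{-\phi}\dd(e^\phi u)-\kappa(\phi)\hook u$ is of type $(n,1).$
\end{lem}
\begin{proof}
Write $u=f\,\dd z^1\wedge\dots\wedge\dd z^n$ and $\zeta^j:=\dd z^j+\phi^j,$ so that $e^\phi u=f\,\zeta^1\wedge\dots\wedge\zeta^n.$ Substituting $\dd z^k=\zeta^k-\phi^k$ gives
\[\dd f=\Bigl(\db f-\sum_k(\partial_kf)\phi^k\Bigr)+\sum_k(\partial_kf)\zeta^k,\qquad
\dd\zeta^j=\kappa^j+\sum_k\zeta^k\wedge\partial_k\phi^j.\]
The Leibniz rule now gives
\[\dd(e^\phi u)=\Bigl(\db f-\sum_j\partial_j(f\phi^j)\Bigr)\wedge\zeta^1\wedge\dots\wedge\zeta^n+e^\phi(\kappa(\phi)\hook u),\]
and the first term on the right is the image under $e^\phi$ of an $(n,1)$ form.
\end{proof}

This exhibits the obstruction as part of an exact form.

\begin{cor}\label{cor: exact}
Let $A\to B$ be a small extension with kernel $I.$ Let $\phi_B$ be integrable, $u_B$ a volume form for it, and $\phi,u$ any lifts of $\phi_B,u_B$ to $A.$ Then $\sigma:=\dd(e^\phi u)$ is a $\dd$ exact $I$-valued form with
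\[\sigma=\sigma^{n,1}+\sigma^{n-1,2},\qquad\sigma^{n-1,2}=\kappa(\phi)\hook\Omega.\]
\end{cor}
\begin{proof}
Both $\sigma$ and $\kappa(\phi)$ vanish modulo $I.$ Applying a $\C$-linear projection $A\to I$ to $e^\phi u$ gives an $I$-valued primitive of $\sigma.$ Since $\fm_AI=0$ we have $e^{-\phi}\sigma=\sigma$ and $\kappa(\phi)\hook u=\kappa(\phi)\hook\Omega.$ Now apply Lemma \ref{lem: identity}.
\end{proof}

\section{Proof of Theorem \ref{main1}}\label{sect: proof1}
We prove first the general lifting theorem. Lemma \ref{lem: key} will be applied to $I$-valued forms, one component at a time.

\begin{proof}[Proof of Theorem \ref{thm: lift}]
We claim that every integrable $\phi$ on $M,$ over any Artin local $\C$-algebra $R,$ has a volume form. For $R=\C$ take $\Omega.$ Otherwise choose a small extension $R\to R/J$ with $J\ne0.$ By induction on the length, $\phi$ has a volume form modulo $J,$ which we lift to some $u\in\Lambda^{n,0}(M)\otimes R.$ As $\kappa(\phi)=0,$ Corollary \ref{cor: exact} and Lemma \ref{lem: key}(a) give $\dd(e^\phi u)=\dd\eta$ with $\eta\in\Lambda^{n,0}(M)\otimes J.$ Since $e^\phi\eta=\eta,$ the form $u-\eta$ is a volume form for $\phi.$ This proves the claim.

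Now let $\phi_B$ define $M_B:=X_B|_M.$ By the claim it has a volume form $u_B,$ so we can define $\phi$ and $\sigma$ as in Corollary \ref{cor: exact}. By hypothesis $X_B$ lifts to $A$ on some neighbourhood $U$ of $Z.$ So by \eqref{KS} the form $\sigma^{n-1,2}=\kappa(\phi)\hook\Omega$ is $\db$ exact on $U\setminus Z,$ and by Lemma \ref{lem: key}(b) it is $\db$ exact on $M.$ Contraction with $\Omega$ is a holomorphic isomorphism $\Theta_M\cong\Omega^{n-1}_M,$ so $\kappa(\phi)$ is $\db$ exact. By \eqref{KS} again, $M_B$ lifts to $A.$ Thus $\ob(X_B,A)$ restricts to zero on $M,$ and by Lemma \ref{lem: depth} it is zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Suppose that $n\ge3$ or that $Z$ is empty. Rational singularities are Cohen--Macaulay \cite[Theorem 5.10]{KM}, so Theorem \ref{thm: lift} applies to $X.$ Let $o_1,o_2$ be obstructions with $\beta(o_1)=\beta(o_2).$ By Lemma \ref{lem: difference} we can write $(o_1-o_2)\otimes\epsilon=\ob(X_B,A).$ As $\beta(o_1-o_2)=0,$ the germs of $X_B$ lift to $A.$ Hence $X_B$ lifts to $A,$ and $o_1=o_2.$

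Normal curves are smooth, so there remains the case in which $n=2$ and $Z$ is non-empty. We show that then $T^2(X)=0.$ The singularities are rational and Gorenstein, hence rational double points, and in particular hypersurface singularities. So $T^2(X)=\Ext^2(\Omega^1_X,\omega_X),$ which by Serre duality is dual to $H^0(X,\Omega^1_X).$ The minimal resolution of $X$ is a K\"ahler surface with trivial canonical bundle which contains a rational curve. It is therefore a K3 surface \cite[Chapter VI]{BHPV} and has no non-zero holomorphic $1$-forms. Hence every section of $\Omega^1_X$ is supported on $Z.$ But near $x\in Z$ there is an exact sequence $0\to\cO_X\to\cO_X^{\oplus3}\to\Omega^1_X\to0,$ and $H^0_x(X,\cO_X)=H^1_x(X,\cO_X)=0$ by normality. So $H^0_x(X,\Omega^1_X)=0,$ and accordingly $H^0(X,\Omega^1_X)=0.$
\end{proof}

\section{Proof of Theorem \ref{main2}}\label{sect: proof2}
A quasi-homogeneous singularity is the germ at $0$ of an affine variety $C\subseteq\C^k$ invariant under an action $t\cdot z=(t^{w_1}z_1,\dots,t^{w_k}z_k)$ of $\C^*,$ where $w_1,\dots,w_k$ are positive integers. If the singularity is isolated then $C\setminus\{0\}$ is smooth, because every orbit approaches $0.$ We prove a vanishing result for such cones.

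\begin{prop}\label{prop: cone}
Let $C$ be as above, with $W:=C\setminus\{0\}$ a manifold of dimension $n\ge3.$ If $H^1(W,\Omega^n)=H^1(W,\Omega^{n-2})=0$ then $H^1(W,\Omega^{n-1})=0.$
\end{prop}
\begin{proof}
Denote by $\iota$ the contraction with the Euler field $v:=\sum_jw_jz_j\,\partial/\partial z_j,$ which is tangent to $W$ and nowhere zero on it. As $v$ is holomorphic, $\iota\db=-\db\iota.$ Choose a common multiple $N$ of $w_1,\dots,w_k$ and put
\[\rho:=\frac1N\log\sum_j|z_j^{N/w_j}|^2,\qquad\theta:=\partial\rho,\qquad\omega:=\dd\theta=\db\theta.\]
Then $\iota\theta=1,$ and $\omega$ is annihilated by $v$ and $\bar v.$ The form $-i\omega$ is a positive multiple of the pull-back of the Fubini--Study form by the map $z\mapsto[z_1^{N/w_1}:\dots:z_k^{N/w_k}],$ whose fibres are finite unions of orbits. So $-i\omega$ is semi-positive, and has rank $n-1$ on a dense invariant open set $W'\subseteq W.$ The link $L:=\{\rho=0\}\subset W$ is a compact oriented real hypersurface which meets every orbit.

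Call a holomorphic form $\nu$ on $W$ {\it basic} if it is $\C^*$ invariant and $\iota\nu=0.$ For a basic $p$-form $\nu$ with $p\le n-1$ we have
\begin{equation}\label{positive}
\int_L\theta\wedge\omega^{n-1-p}\wedge\nu\wedge\bar\nu=0\quad\Longrightarrow\quad\nu=0.
\end{equation}
Indeed, diagonalizing $\omega$ at each point shows that the integrand is, up to a non-zero constant, non-negative on $L,$ and positive at those points of $L\cap W'$ at which $\nu\ne0.$ So if the integral vanishes then $\nu$ vanishes on $L\cap W',$ hence on $W'$ by invariance, and hence on $W.$

Let $\gamma$ be a $\db$ closed $(n-1,1)$ form on $W.$ Since $H^1(W,\Omega^{n-2})=0$ we can write $\iota\gamma=\db\mu$ with $\mu\in\Lambda^{n-2,0}(W).$ Then $\nu:=\iota\mu$ is a holomorphic $(n-3)$-form with $\iota\nu=0.$ Expand it in a Fourier series $\nu=\sum_{m\in\mathbb Z}\nu_m$ under the circle action, where $\nu_m$ is holomorphic of weight $m$; the series converges absolutely in the $C^\infty$ sense on compact sets. As $\iota\nu_m=0,$ Cartan's formula gives $m\nu_m=\iota\,\dd\nu_m.$ Subtracting from $\mu$ the holomorphic form $\sum_{m\ne0}\dd\nu_m/m$ we may therefore suppose that $\nu=\nu_0.$ Then $\nu$ and $\dd\nu$ are basic.

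We show next that $\dd\nu=0.$ We have
\[\dd(\theta\wedge\omega\wedge\nu\wedge\dd\bar\nu)=\omega^2\wedge\nu\wedge\dd\bar\nu-\theta\wedge\omega\wedge\dd\nu\wedge\dd\bar\nu.\]
The first term on the right is of type $(n-1,n)$ and is annihilated by $\bar v,$ so it is zero. Stokes' theorem on $L$ and \eqref{positive} with $p=n-2$ give $\dd\nu=0.$

Now replace $\gamma$ by $\gamma+\db(\theta\wedge\mu).$ Since $\iota(\theta\wedge\mu)=\mu-\theta\wedge\nu,$ the new form satisfies $\iota\gamma=\db(\theta\wedge\nu)=\omega\wedge\nu.$ Every form $\xi$ of type $(n,q)$ satisfies $\theta\wedge\xi=0$ and hence $\xi=\theta\wedge\iota\xi.$ Taking $\xi=\omega\wedge\gamma$ we find that the $(n,1)$ form $\lambda:=\theta\wedge\gamma$ satisfies
\[\dd\lambda=\db\lambda=\omega\wedge\gamma=\theta\wedge\omega^2\wedge\nu.\]
So $\dd(\lambda\wedge\bar\nu)=\theta\wedge\omega^2\wedge\nu\wedge\bar\nu.$ Stokes' theorem and \eqref{positive} with $p=n-3$ give $\nu=0.$

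Thus $\iota\gamma=0$ and $\db\lambda=0.$ Since $H^1(W,\Omega^n)=0$ we can write $\lambda=\db\psi,$ and then $\gamma=\iota\lambda=-\db(\iota\psi)$ is $\db$ exact.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Take $x\in Z$ and identify $(X,x)$ with $(C,0)$ as above. Let $U$ be a Stein neighbourhood of $x\in X$ containing no other singular point. Applying \eqref{Stein} to $C$ and to $U$ gives, for every $p,$
\[H^1(W,\Omega^p)\cong H^2_x(X,\Omega^p_X)\cong H^1(U\setminus\{x\},\Omega^p).\]
For $p=n-2$ these groups vanish by hypothesis. For $p=n$ they vanish because $\Omega^n_M\cong\cO_M$ and $x$ has depth $n\ge3.$ By Proposition \ref{prop: cone} they vanish for $p=n-1$ too; that is, $H^1(U\setminus\{x\},\Theta)=0.$ As $U$ is Stein we have $T^1(X,x)=T^1(U),$ and this is zero by Lemma \ref{lem: depth}. So $(X,x)$ is rigid.

By Definition \ref{dfn: ob}(i) and induction on the length, every deformation of $(X,x)$ over an Artin local $\C$-algebra is trivial. Hence every infinitesimal deformation of $X$ is locally trivial, and its germs lift along every small extension. By Theorem \ref{thm: lift} the deformation itself lifts, and the lift is again locally trivial.
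\end{proof}

\section{Remarks on Theorem \ref{thm: lift}}\label{sect: remarks}
Complete intersection singularities are Cohen--Macaulay and have unobstructed deformations. Theorem \ref{thm: lift} therefore has the following consequence, which is proved in \cite{Fr} when the singularities are Du Bois and $H^1(X,\cO_X)=0.$

\begin{cor}
Let $X$ be a connected compact K\"ahler space of dimension $\ge3$ with $\omega_X\cong\cO_X$ and with isolated complete intersection singularities. Then the deformations of $X$ are unobstructed. \qed
\end{cor}

The K\"ahler condition has entered the proof of Theorem \ref{thm: lift} only through the degeneration in Theorem \ref{thm: Deligne}. Friedman \cite{Fr} supposes instead that the resolution $Y$ satisfies the $\partial\db$ lemma, and records in \cite[\S2.1]{Fr} that the spectral sequence of $\Omega^\bullet_Y(\log E)(-E)$ then degenerates at $E_1.$ By Serre and Poincar\'e duality this is equivalent to the degeneration for $\Omega^\bullet_Y(\log E).$ So Theorem \ref{thm: lift} holds under his hypothesis as well.

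\begin{thebibliography}{99}
\bibitem{BGL} B. Bakker, H. Guenancia and C. Lehn, `Algebraic approximation and the decomposition theorem for K\"ahler Calabi--Yau varieties', Invent. Math. 228 (2022) 1255--1308.
\bibitem{BS} C. B\u anic\u a and O. St\u an\u a\c sil\u a, {\it Algebraic Methods in the Global Theory of Complex Spaces}, Wiley, 1976.
\bibitem{BHPV} W. Barth, K. Hulek, C. Peters and A. Van de Ven, {\it Compact Complex Surfaces}, second edition, Springer, 2004.
\bibitem{BM} E. Bierstone and P. Milman, `Canonical desingularization in characteristic zero by blowing up the maximum strata of a local invariant', Invent. Math. 128 (1997) 207--302.
\bibitem{Bog} F. Bogomolov, `Hamiltonian K\"ahler manifolds', Soviet Math. Dokl. 19 (1978) 1462--1465.
\bibitem{Cl} H. Clemens, `Geometry of formal Kuranishi theory', Adv. Math. 198 (2005) 311--365.
\bibitem{Del} P. Deligne, `Th\'eorie de Hodge II', Publ. Math. IH\'ES 40 (1971) 5--57.
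\bibitem{FM} B. Fantechi and M. Manetti, `Obstruction calculus for functors of Artin rings I', J. Algebra 202 (1998) 541--576.
\bibitem{Fr} R. Friedman, `Unobstructed deformations for singular Calabi--Yau varieties', arXiv:2506.09857.
\bibitem{Goto} R. Goto, `Moduli spaces of topological calibrations, Calabi--Yau, hyperK\"ahler, $G_2$ and Spin(7) structures', Internat. J. Math. 15 (2004) 211--257.
\bibitem{Gross} M. Gross, `Deforming Calabi--Yau threefolds', Math. Ann. 308 (1997) 187--220.
\bibitem{IM} D. Iacono and M. Manetti, `An algebraic proof of Bogomolov--Tian--Todorov theorem', in {\it Deformation Spaces}, Vieweg+Teubner, 2010, 113--133.
\bibitem{Ill} L. Illusie, {\it Complexe cotangent et d\'eformations I}, Lecture Notes in Math. 239, Springer, 1971.
\bibitem{Im} Y. Imagi, `Deformations of compact Calabi--Yau conifolds', arXiv preprint, 2025.
\bibitem{KM} J. Koll\'ar and S. Mori, {\it Birational Geometry of Algebraic Varieties}, Cambridge University Press, 1998.
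\bibitem{LRW} K. Liu, S. Rao and X. Wan, `Geometry of logarithmic forms and deformations of complex structures', J. Algebraic Geom. 28 (2019) 773--815.
\bibitem{LRY} K. Liu, S. Rao and X. Yang, `Quasi-isometry and deformations of Calabi--Yau manifolds', Invent. Math. 199 (2015) 423--453.
\bibitem{Man} M. Manetti, {\it Lie Methods in Deformation Theory}, Springer, 2022.
\bibitem{Nam94} Y. Namikawa, `On deformations of Calabi--Yau 3-folds with terminal singularities', Topology 33 (1994) 429--446.
\bibitem{Nam01} Y. Namikawa, `Deformation theory of singular symplectic $n$-folds', Math. Ann. 319 (2001) 597--623.
\bibitem{Pal} V. P. Palamodov, `Deformations of complex spaces', Russian Math. Surveys 31:3 (1976) 129--197.
\bibitem{Sch68} M. Schlessinger, `Functors of Artin rings', Trans. Amer. Math. Soc. 130 (1968) 208--222.
\bibitem{Sch71} M. Schlessinger, `Rigidity of quotient singularities', Invent. Math. 14 (1971) 17--26.
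\bibitem{Tian} G. Tian, `Smoothness of the universal deformation space of compact Calabi--Yau manifolds and its Petersson--Weil metric', in {\it Mathematical Aspects of String Theory}, World Scientific, 1987, 629--646.
\bibitem{Tod} A. Todorov, `The Weil--Petersson geometry of the moduli space of $SU(n\ge3)$ (Calabi--Yau) manifolds I', Comm. Math. Phys. 126 (1989) 325--346.
\bibitem{Var} J. Varouchas, `K\"ahler spaces and proper open morphisms', Math. Ann. 283 (1989) 13--52.
\end{thebibliography}

\end{document}
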